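\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\Q{\mathbb Q}
\def\G{\mathcal G}
\def\tK{\widetilde K}
\def\tX{\widetilde X}
\def\tY{\widetilde Y}
\def\tE{\widetilde E}

\begin{document}

\title[Intersection rigidity for Bedford--McMullen carpets]{A short proof of intersection rigidity for Bedford--McMullen carpets}
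\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A80; Secondary 28A75}
\keywords{Bedford--McMullen carpet, self-affine measure, similitude, deleted-digit set, logarithmic commensurability}

\begin{abstract}
Let $K$ be a Bedford--McMullen carpet with bases $n>m$, and suppose that a similar copy $f(K)$ has positive mass for a self-affine measure on $K$ with positive weights. Hu, Ruan and Xiao recently showed that $f$ preserves or interchanges the coordinate directions, that its ratio is a rational power of $n$ or of $m$ unless $K$ is a segment, and that $f(K)$ is a translate of $K$ if $f$ is an isometry. The last statement settles a conjecture of Elekes, Keleti and M\'ath\'e for these carpets. We give a short, elementary and self-contained proof of all three theorems. It varies three blocks of digits and reads the result modulo $\Z^2$. Tangent sets and the embedding theorems of Shmerkin and of Feng and Wang are not needed.
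\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}

A self-affine set is expected to share a set of positive measure with a similar copy of itself only when the similitude is compatible with its construction. Elekes, Keleti and M\'ath\'e~\cite{EKM10} confirmed this for strongly separated self-similar sets and for translates of Sierpi\'nski sponges, and they stated a conjecture on isometric copies of sponges. This paper concerns the planar sponges with unequal bases, which were introduced by Bedford~\cite{Bed84} and McMullen~\cite{Mcm84}. Put $[q]:=\{0,\ldots,q-1\}$.

\begin{definition}
Fix integers $n>m\geq2$ and a digit set $\Gamma\subset[n]\times[m]$ with $1<\#\Gamma<nm$, and let $M:=\diag(n,m)$. These data define the \emph{Bedford--McMullen carpet}
\[
    K:=\Big\{\sum_{t\geq1}M^{-t}\omega_t:\ \omega_t\in\Gamma\Big\}.
\]
A \emph{self-affine measure with positive weights} on $K$ is the law of $\sum_{t\geq1}M^{-t}\omega_t$ when the digits $\omega_t$ are independent and each takes the value $\gamma\in\Gamma$ with probability $p_\gamma>0$.
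\end{definition}

Throughout, $K$ is such a carpet and $\mu$ is such a measure. For carpets, \cite[Conjecture~9.1]{EKM10} reads as follows.

\begin{conjecture}[\cite{EKM10}]
If the weights are equal and $f$ is an isometry with $\mu(K\cap f(K))>0$, then $K\cap f(K)$ is the intersection of $K$ with one of its translates.
\end{conjecture}

Hu, Ruan and Xiao~\cite{HRX26} proved a stronger statement, along with two results on general similitudes. These are their Theorems~1.3, 1.4 and~1.6. Our contribution is a simpler proof of the three results, with the same hypotheses and conclusions.

\begin{theorem}[\cite{HRX26}]\label{thm:ekm}
If $f$ is an isometry of $\R^2$ and $\mu(K\cap f(K))>0$, then $f(K)$ is a translate of $K$.
\end{theorem}

The main step is to exclude oblique maps. We write a similitude as $f(z)=rOz+z_0$, with $r>0$ and $O$ orthogonal.

\begin{theorem}[\cite{HRX26}]\label{thm:nonoblique}
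If $f(z)=rOz+z_0$ and $\mu(K\cap f(K))>0$, then the matrix $O$ is diagonal or anti-diagonal.
\end{theorem}

The ratio $r$ is restricted as well.

\begin{theorem}[\cite{HRX26}]\label{thm:log}
Let $f$ be as in Theorem~\ref{thm:nonoblique}, and suppose that $K$ is not a segment.
\begin{enumerate}
    \item For anti-diagonal $O$, the number $\log n/\log m$ is rational and $r\in n^{\Q}=m^{\Q}$.
    \item For diagonal $O$, we have $r\in n^{\Q}\cup m^{\Q}$. If $K$ is not a product set, then $r=1$. The same is true if $\log n/\log m$ is irrational and $K$ is a product of two sets whose Hausdorff dimensions lie in $(0,1)$.
\end{enumerate}
\end{theorem}

The case $f(K)\subset K$ had been treated earlier, by Algom and Hochman~\cite{AH19} for multiplicatively independent bases and by Xiao~\cite{Xiao} for arbitrary bases. On the line, the model result is the logarithmic commensurability theorem of Feng and Wang~\cite{FW09}. Embeddings between sets with different bases were studied by Feng, Huang and Rao~\cite{FHR14} and by Shmerkin~\cite{Shm19}.

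\subsection{Proof strategy}

The proof of Theorem~\ref{thm:nonoblique} in~\cite{HRX26} magnifies approximate squares and compares limits of sets and of conditional measures. It distinguishes three cases according to the rows of $\Gamma$, the hardest of which needs an estimate on digit frequencies and a selection of good scales. The three theorems together also draw on \cite[Corollary~7.6]{Shm19}, \cite[Theorem~1.1]{FW09}, \cite[Corollary~3.4]{Xiao} and \cite[Lemma~7.3]{EKM10}. We use none of these ingredients. Only textbook facts are quoted.

We magnify by powers of $M$. They map the periodic set $\tK=K+\Z^2$ into itself, so the local structure of the target never has to be described. A set of positive measure contains a family of points whose digits vary freely in three prescribed, sufficiently late blocks of a given length. We place the blocks near the positions $j/\theta$, $j$ and $j\theta$, where $\theta=\log n/\log m$, and apply $M^jf^{-1}$. The last block then produces a horizontal copy of the vertical projection $Y$ of $K$, and the first two blocks move this copy up and down inside $\tK$. This is Proposition~\ref{prop:main}.

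For oblique $f$ there is too much movement. If $Y=[0,1]$, the copies fill the plane. If $Y$ is a Cantor set, their heights give uncountably many affine embeddings of $Y$ into $Y+\Z$ with the same slope. We rule this out by showing that self-embeddings of $Y$ map gaps onto gaps (Lemma~\ref{lem:gaps}). The same fact gives the commensurability statements. Theorem~\ref{thm:ekm} and the assertion $r=1$ need two further lemmas, one to recognize product sets and one to lift a symmetry of $\tK$ to a symmetry of $K$.

\begin{remark}
Several ideas come from earlier work. Expansion by $M$ modulo $\Z^2$, independence of distant blocks of digits, and surjectivity of isometries of compact sets all appear in \cite[Proposition~4.9, Lemma~5.5 and Proposition~5.6]{HRX26}, where they are used after obliqueness has been excluded. Our main observation is that, with a third block, they also exclude obliqueness. Proposition~\ref{prop:main}(1), Lemma~\ref{lem:product} and Proposition~\ref{prop:ratio-one} are adapted from those arguments. The counting of residues in Lemma~\ref{lem:lift} goes back to \cite[Proposition~7.1]{EKM10}; see also \cite[Proposition~3.1]{AH19} and \cite[Proposition~4.5]{HRX26}.

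Lemma~\ref{lem:digits} is a digit version of the density argument for Steinhaus's theorem on finite patterns. The first assertion of Lemma~\ref{lem:gaps} is known from~\cite{FW09}, and we reprove it. Endpoints of gaps serve as an obstruction to obliqueness in~\cite{Xiao}, and gap lengths are used in~\cite{Zha26} to prove commensurability under strong separation. Producing new embeddings as limits of rescaled iterates is familiar from~\cite{FHR14}.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:tools} contains the lemma on gaps and the three-block argument. Theorem~\ref{thm:nonoblique} is deduced in Section~\ref{sec:nonoblique}, Theorem~\ref{thm:ekm} in Section~\ref{sec:ekm}, and Theorem~\ref{thm:log} in Section~\ref{sec:log}.

\medskip
\noindent\textbf{Notation.}
We write $E\preceq F$ if $F$ contains a translate of $E$. This relation is transitive and is preserved by linear maps. For a subset $E$ of $\R$ or $\R^2$, we put $\tE:=E+\Z$ or $\tE:=E+\Z^2$, respectively. This set is closed if $E$ is compact. The coordinate projections are $\pi_1,\pi_2$, and $\T:=\R/\Z$. Convergence of compact sets refers to the Hausdorff metric.

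\section{Gaps and blocks of digits}\label{sec:tools}

\subsection{Preliminaries}

For $q\geq2$ and $\varnothing\neq D\subset[q]$, consider the \emph{deleted-digit set}
\[
    E(q,D):=\Big\{\sum_{t\geq1}i_tq^{-t}:\ i_t\in D\Big\}.
\]
We call it \emph{proper} if $1<\#D<q$. It is then a Cantor set whose Hausdorff dimension lies in $(0,1)$. Otherwise it is a point or $[0,1]$. The projections of $K$ are
\[
    X:=\pi_1K=E(n,\pi_1\Gamma),\qquad Y:=\pi_2K=E(m,\pi_2\Gamma).
\]
A \emph{row} is a non-empty set of the form $\Gamma\cap([n]\times\{j\})$. For non-empty $\Lambda\subset\Gamma$, put
\[
    \Lambda_N:=M^{-1}\Lambda+\cdots+M^{-N}\Lambda,\qquad X_\Lambda:=E(n,\pi_1\Lambda).
\]
Then $\Gamma_N\to K$ and $\pi_1\Lambda_N\to X_\Lambda$ as $N\to\infty$. The identity $K=\Gamma_N+M^{-N}K$ writes $K$ as a union of translates of $M^{-N}K$, called \emph{cylinders}. Since $MK=K+\Gamma$,
\begin{equation}\label{eq:invariance}
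    M^{-1}K\preceq K\qquad\text{and}\qquad M\tK\subset M\tK+\Z^2=\tK.
\end{equation}
The same remarks apply to $E(q,D)$, with $q$ in place of $M$.

The sets $K$ and $\tK$ agree in $(0,1)^2$. As $\Gamma$ omits a digit, it follows that $\tK\neq\R^2$. It also follows that
\begin{equation}\label{eq:product}
    X\times Y\subset\tK\quad\Longrightarrow\quad K=X\times Y.
\end{equation}
Indeed, the conclusion is automatic if $X$ or $Y$ is a point, and otherwise $(X\times Y)\cap(0,1)^2$ is dense in $X\times Y$.

We shall use the following standard facts repeatedly.
\begin{itemize}
    \item[(F1)] A distance-preserving map of a compact metric space into itself is onto \cite[Exercise~28.6]{Mun00}. In particular, if compact sets $E,E'\subset\R$ have isometric images in $\T$ and $E'+\tau\subset\tE$, then $E'+\tau+\Z=\tE$.
    \item[(F2)] (Dirichlet) For $\alpha,\beta\in\R$, there are integers $j\to\infty$ along which the distances from $j\alpha$ and $j\beta$ to $\Z$ both tend to zero.
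    \item[(F3)] If finitely many closed sets cover a non-empty space, one of them has interior. Hence, if $E$ is $K$ or a deleted-digit set and $F$ is compact, an affine map sending $E$ into $\widetilde F$ sends some cylinder of $E$ into a single integer translate of $F$.
\end{itemize}

\subsection{Self-embeddings of deleted-digit sets}

A \emph{gap} of a compact set $E\subset\R$ is a bounded component of $\R\setminus E$.

\begin{lemma}\label{lem:gaps}
Let $E=E(q,D)$ be proper, and suppose that $vE\preceq\tE$ with $v\neq0$. Then $|v|\in q^{\Q}$, and only countably many $\tau\in\R$ satisfy $vE+\tau\subset\tE$.
\end{lemma}

\begin{proof}
If $vE+\tau\subset\tE$, then (F3) gives integers $k,i,e$ with $vq^{-k}(E+i)+\tau-e\subset E$. There are countably many triples $(k,i,e)$, so it suffices to prove both assertions for maps $h(x)=vx+\tau$ with $h(E)\subset E$. We claim that such a map sends each gap onto a gap.

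Since $|v|\leq1$, (F2) gives even integers $\ell_i\geq2$ and integers $k_i\geq0$ with $q^{k_i}v^{\ell_i}\to1$. The rescaled iterates $q^{k_i}h^{\ell_i-1}$ send $E$ into $\tE$, and their slopes tend to $1/v$. Reduce their constant terms modulo $1$ and take a convergent subsequence. The limit has the form $g=h^{-1}+\sigma$ with $\sigma\in\R$, and $g(E)\subset\tE$. Then $E+\sigma=g(h(E))\subset\tE$, so $\tE+\sigma=\tE$ by (F1). Consequently
\[
    h^{-1}(E)=g(E)-\sigma\subset\tE.
\]
A gap $U$ of $E$ lies in $(0,1)$ and therefore misses $\tE$. So $h(U)$ misses $E$, while its endpoints belong to $E$. This proves the claim.

Fix a gap $U$. Given $v$, the gap $h(U)$ determines $\tau$, which leaves countably many possibilities. Next, the convex hulls of the pieces $(E+i)/q$, $i\in D$, do not overlap. Hence, apart from the finitely many gaps between these pieces, every gap is a copy of another one scaled by $1/q$. The gap lengths thus lie in finitely many cosets of the multiplicative group $q^{\Z}$. Two of the gaps $U,h(U),h^2(U),\ldots$ have lengths in the same coset, and so $|v|\in q^{\Q}$.
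\end{proof}

\subsection{From positive measure to a periodic inclusion}

The measure enters the proofs only through the next lemma. Note that $k(L)$ does not depend on how far apart the positions in $T$ are.

\begin{lemma}\label{lem:digits}
Let $S$ be a Borel set with $\mu(S)>0$. For each $L\geq1$ there is an integer $k(L)\geq0$ such that $\sum_{t\in T}M^{-t}\Gamma\preceq S$ for every set $T$ of $L$ integers larger than $k(L)$.
\end{lemma}

\begin{proof}
Let $Z:=\sum_tM^{-t}\omega_t$ be the random point with law $\mu$, and let $p:=\min_\gamma p_\gamma$. By martingale convergence, we can fix the first $k$ digits, for some $k=k(L)$, so that the conditional probability of $Z\notin S$ is less than $p^L$. Given $T$, Fubini's theorem allows us to fix all remaining digits outside $T$ so that this is still true. Each choice of the digits in $T$ has probability at least $p^L$, so every choice gives $Z\in S$.
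\end{proof}

For a non-empty set $G\subset\R$, let
\[
    H(G):=\big\{y\in\R:\ G\preceq\{x:(x,y)\in\tK\}\big\}
\]
be the set of heights at which a horizontal copy of $G$ fits into $\tK$. It is a $\Z$-periodic subset of $\tY$. For non-empty $F$, we have
\begin{equation}\label{eq:project}
    F\preceq H(G)\quad\Longrightarrow\quad F\preceq\tY\ \text{ and }\ G\preceq\tX.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $F_N,G_N\subset\R^2$ be non-empty compact sets with $F_N+G_N\preceq\tK$. If $\pi_2F_N\to F$ and $G_N\to G\times\{0\}$, then $F\preceq H(G)$.
\end{lemma}

\begin{proof}
Choose $\tau_N\in[0,1]^2$ with $\tau_N+F_N+G_N\subset\tK$. We may assume that $\pi_2\tau_N\to y_0$. Given $y\in F$, pick $z_N\in\tau_N+F_N$ with $\pi_2z_N\to y_0+y$. Along a further subsequence, $\pi_1z_N$ converges modulo $1$ to some $x$. Since $\tK$ is closed and periodic and contains $z_N+G_N$, it contains $(x+G)\times\{y_0+y\}$. Thus $y_0+F\subset H(G)$.
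\end{proof}

Call a real $2\times2$ matrix $A$ \emph{admissible} if $AS\preceq\tK$ for some Borel set $S$ with $\mu(S)>0$. By~\eqref{eq:invariance}, $M^iA$ is then admissible for all $i\geq0$, with the same set $S$.

\begin{proposition}\label{prop:main}
Let $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be admissible.
\begin{enumerate}
    \item If $A$ is diagonal, then $AK\preceq\tK$.
    \item If $\Lambda$ is a row, or if $\Lambda=\Gamma$ and $d=0$, then
    \begin{equation}\label{eq:main}
        cX_\Lambda+dY\preceq H(bY).
    \end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $S$ as in the definition, and let $k(\cdot)$ be given by Lemma~\ref{lem:digits}.

(1) For $k=k(N)$ we have $M^{-k}\Gamma_N\preceq S$, so $A\Gamma_N=M^kAM^{-k}\Gamma_N\preceq\tK$. The translation vectors can be taken in $[0,1]^2$, and a subsequential limit gives $AK\preceq\tK$.

(2) Put $\theta:=\log n/\log m>1$. For an integer $j$, let $s$ and $t$ be integers nearest to $j/\theta$ and $j\theta$. By (F2), there is a sequence $j\to\infty$ along which
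\[
    m^jn^{-s}\to1\qquad\text{and}\qquad n^jm^{-t}\to1.
\]
The numbers $s$, $j-s$ and $t-j$ tend to infinity. Pass to a subsequence whose $N$-th term satisfies $s\geq k(3N)$, $j-s\geq N$ and $t-j\geq N$. The three blocks of $N$ positions following $s$, $j$ and $t$ are then disjoint, so Lemma~\ref{lem:digits} gives
\[
    M^{-s}\Lambda_N+M^{-j}\Gamma_N+M^{-t}\Gamma_N\preceq S.
\]
Applying $M^jA$, we obtain
\[
    B_s\Lambda_N+B_j\Gamma_N+B_t\Gamma_N\preceq\tK,
    \quad\text{where}\quad
    B_i:=M^jAM^{-i}=\begin{pmatrix}an^{j-i}&bn^jm^{-i}\\ cm^jn^{-i}&dm^{j-i}\end{pmatrix}.
\]
As $N\to\infty$, the three summands behave as follows.
\begin{itemize}
    \item $B_t\to\left(\begin{smallmatrix}0&b\\0&0\end{smallmatrix}\right)$, so $B_t\Gamma_N\to bY\times\{0\}$.
    \item The second row of $B_j$ tends to $(0,d)$, so $\pi_2(B_j\Gamma_N)\to dY$.
    \item The second row of $B_s$ is $(c+o(1),dm^{j-s})$, and by the hypothesis on $\Lambda$ the function $(x,y)\mapsto dm^{j-s}y$ is constant on $\Lambda_N$. So $\pi_2(B_s\Lambda_N-u_N)\to cX_\Lambda$ for suitable $u_N\in\R^2$.
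\end{itemize}
Now apply Lemma~\ref{lem:limit} with $F_N=B_s\Lambda_N-u_N+B_j\Gamma_N$ and $G_N=B_t\Gamma_N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nonoblique}}\label{sec:nonoblique}

For the rest of the paper, $f(z)=rOz+z_0$ satisfies $\mu(K\cap f(K))>0$, and
\[
    A=\begin{pmatrix}a&b\\c&d\end{pmatrix}:=r^{-1}O^{-1}
\]
is the linear part of $f^{-1}$. It is admissible, because $f^{-1}(K\cap f(K))\subset K$.

\begin{proof}[Proof of Theorem~\ref{thm:nonoblique}]
Suppose that $O$ is not diagonal. Orthogonality gives $|b|=|c|\neq0$ and $|a|=|d|$, so we must show that $d=0$.

\smallskip
\noindent\emph{Step 1: $Y$ is proper.}
If $Y$ were a point, $K$ and $f(K)$ would lie on non-parallel lines. This is impossible, since a set of positive measure has more than one point by Lemma~\ref{lem:digits}.

Suppose that $Y=[0,1]$. For this step only, replace $A$ by $M^iA$ with $i$ so large that all non-zero entries have modulus at least $1$. Then $bY$ is an interval of length at least $1$, so
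\[
    \R\times H(bY)\subset\tK.
\]
By~\eqref{eq:main}, $H(bY)$ is non-empty, and hence $X=[0,1]$. Let $\Lambda$ be any row if $d\neq0$, and let $\Lambda=\Gamma$ if $d=0$. In both cases the left side of~\eqref{eq:main} contains an interval of length $1$. Thus $H(bY)=\R$ and $\tK=\R^2$, which is false.

\smallskip
\noindent\emph{Step 2: $d=0$.}
Since $bY$ is uncountable and $H(bY)$ is non-empty, $K$ has an uncountable horizontal slice. A height has at most two expansions in base $m$, so if every row were a singleton, every horizontal slice would have at most two points. Hence some row $\Lambda$ contains two digits, and $X_\Lambda$ is uncountable. By~\eqref{eq:main} and~\eqref{eq:project}, there is $y_0\in\R$ such that
\[
    dY+(cx+y_0)\subset\tY\qquad\text{for all }x\in X_\Lambda.
\]
As $c\neq0$, this contradicts Lemma~\ref{lem:gaps} unless $d=0$.
\end{proof}

The following consequence will be used in both remaining sections.

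\begin{corollary}\label{cor:anti}
If $O$ is anti-diagonal, then
\begin{equation}\label{eq:anti}
    cX\preceq H(bY),\qquad cX\preceq\tY,\qquad bY\preceq\tX,
\end{equation}
and both $n$ and $r$ belong to $m^{\Q}$.
\end{corollary}

\begin{proof}
The relations are~\eqref{eq:main} with $\Lambda=\Gamma$, together with~\eqref{eq:project}. By (F3), $bm^{-k}Y\preceq X$ for some $k$. Put $v:=bcm^{-k}$. Since $n^{-1}X\preceq X$, both $vY$ and $(v/n)Y$ have translates in $cX$, and hence in $\tY$. The set $Y$ is proper by Step~1, so Lemma~\ref{lem:gaps} shows that $|v|$ and $|v|/n$ belong to $m^{\Q}$. As $|v|=r^{-2}m^{-k}$, so do $n$ and $r$.
\end{proof}

\section{The conjecture of Elekes, Keleti and M\'ath\'e}\label{sec:ekm}

\subsection{Recognizing product sets}

\begin{lemma}\label{lem:product}
Let $X',Y'\subset\R$ be compact sets whose images in $\T$ are isometric to those of $X$ and $Y$, respectively. If $Y'\preceq H(X')$, then $K=X\times Y$.
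\end{lemma}

\begin{proof}
The periodic set $H(X')\subset\tY$ contains a translate of $Y'$, so it equals $\tY$ by (F1). Thus the slice of $\tK$ at any height in $Y$ is a periodic subset of $\tX$ that contains a translate of $X'$. By (F1) again, this slice equals $\tX$. Now use~\eqref{eq:product}.
\end{proof}

\subsection{From the torus to the plane}

For the rest of this section, $r=1$. By Theorem~\ref{thm:nonoblique}, $A$ is a signed permutation matrix, so $A\Z^2=\Z^2$.

\begin{lemma}\label{lem:lift}
Suppose that $A$ commutes with a matrix $P=\diag(q_1,q_2)$, where $q_1,q_2\geq2$ are integers and $PK=K+D$ for some $D\subset\Z^2$. If $AK\preceq\tK$, then $AK$ is a translate of $K$.
\end{lemma}

\begin{proof}
The set $\G:=\{u\in\R^2:\tK+u=\tK\}$ is a closed proper subgroup of $\R^2$. Its identity component $V$ is therefore a proper linear subspace, which coincides with $\G$ near the origin. By~\eqref{eq:invariance}, $M\G\subset\G$, and hence $MV\subset V$. Since $n\neq m$, $V$ is $\{0\}$ or a coordinate axis. After replacing $P$ by a large power, we may thus assume that
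\begin{equation}\label{eq:small}
    |w|\leq2\sqrt2\ \text{ and }\ P^{-1}w\in\G\quad\Longrightarrow\quad w\in V.
\end{equation}

Choose $\tau$ with $A\tK+\tau\subset\tK$, and put $K':=AK+P\tau$ and $L:=D+P\Z^2$. Then $P\tK=K+L$, and multiplying the inclusion by $P$ gives
\begin{equation}\label{eq:residues}
    K'+AL\subset K+L.
\end{equation}
In particular, $K'\subset\tK$. Call $z\in K'$ \emph{regular} if it lies in only one integer translate of $K$, and denote that translate by $K+e(z)$.

Regular points are dense in $K'$. Indeed, two distinct integer translates of $K$ meet within a line. If $K$ itself lies in a line, necessarily horizontal or vertical, they meet in at most one point. Every non-empty open subset of $K'$ contains an invertible affine image of $K$, so each of the finitely many overlaps meeting $K'$ is nowhere dense in $K'$.

Let $z$ be regular and $u\in AL$. The only integer translate of $K$ containing $z+u$ is $K+e(z)+u$, so~\eqref{eq:residues} yields $e(z)+AL\subset L$. Since $A$ permutes the cosets of $P\Z^2$ in $\Z^2$, both sides consist of the same finite number of cosets. Hence
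\[
    e(z)+AL=L\qquad\text{for every regular }z.
\]
For regular $z$ and $z'$, the vector $w=e(z)-e(z')$ therefore satisfies $L+w=L$, which gives $P^{-1}w\in\G$. Also $|w|\leq2\sqrt2$, because $K$ and $K'$ have diameter at most $\sqrt2$. By~\eqref{eq:small}, $w\in V$. So all regular points lie in one translate of the closed set $K+V$, and by density
\[
    AK\preceq K+V.
\]

If $V=\{0\}$, this says that $AK\preceq K$. If $V$ is the horizontal axis, then $\tK=\R\times\tY$, and $K=[0,1]\times Y$ by~\eqref{eq:product}. In this case $\tK$ contains horizontal lines but no vertical line, so $A$ is diagonal. Projecting gives $dY\preceq Y$, and again $AK\preceq K$. The vertical axis is handled symmetrically. In all cases an isometry $z\mapsto Az+\tau'$ sends $K$ into itself, and it is onto by (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ekm}]
It suffices to show that $AK=O^{-1}K$ is a translate of $K$, since the same is then true of $OK$. If $A$ is diagonal, this follows from Proposition~\ref{prop:main}(1) and Lemma~\ref{lem:lift} with $P=M$.

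Otherwise $A$ is anti-diagonal and $|b|=|c|=1$. By~\eqref{eq:anti}, the images of $X$ and $Y$ in $\T$ embed isometrically into each other, so they are isometric by (F1). Lemma~\ref{lem:product}, with $X'=bY$ and $Y'=cX$, gives $K=X\times Y$. Using~\eqref{eq:anti} once more,
\[
    AK=bY\times cX\preceq\tX\times\tY=\tK.
\]
By Corollary~\ref{cor:anti}, $n$ and $m$ have a common power $q\geq2$. Both $X$ and $Y$ are deleted-digit sets in base $q$, so $qK=K+D$ for some $D\subset\Z^2$. Lemma~\ref{lem:lift} now applies with $P=\diag(q,q)$.
\end{proof}

\section{Logarithmic commensurability}\label{sec:log}

It remains to consider diagonal $O$. We begin with carpets that are not products.

\begin{proposition}\label{prop:ratio-one}
If $O$ is diagonal and $r\neq1$, then $K=X\times Y$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:main}(1) and (F3), $AM^{-k}K\preceq K$ for some $k$. The matrix $A^2$ is the scalar $\rho:=r^{-2}\neq1$. Iterating $2\ell$ times and using both parts of~\eqref{eq:invariance}, we get
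\[
    \rho^\ell M^iK\preceq\tK\qquad\text{for all }\ell\geq1\text{ and }i\in\Z.
\]
By (F2), there are integers $\ell\to\infty$, $s=s(\ell)$ and $t=t(\ell)$ with $\rho^\ell n^s\to1$ and $\rho^\ell m^t\to1$.

If $\rho<1$, then $N:=t-s\to\infty$, because $n>m$. From $K=\Gamma_N+M^{-N}K$ we obtain
\[
    \rho^\ell M^t\Gamma_N+\rho^\ell M^sK=\rho^\ell M^tK\preceq\tK.
\]
Here $\pi_2(\rho^\ell M^t\Gamma_N)\to Y$ and $\rho^\ell M^sK\to X\times\{0\}$. Lemma~\ref{lem:limit} gives $Y\preceq H(X)$, and Lemma~\ref{lem:product} gives $K=X\times Y$.

If $\rho>1$, then $N:=s-t\to\infty$ and $\rho^\ell M^s\Gamma_N+\rho^\ell M^tK\preceq\tK$. Now $\pi_1(\rho^\ell M^s\Gamma_N)\to X$ and $\rho^\ell M^tK\to\{0\}\times Y$. The proofs of Lemmas~\ref{lem:limit} and~\ref{lem:product} do not use the inequality $n>m$, so we may apply them with the coordinates interchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
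Part (1) is contained in Corollary~\ref{cor:anti}. Let $O$ be diagonal. If $K$ is not a product set, then $r=1$ by Proposition~\ref{prop:ratio-one}. If $K=X\times Y$, then at least one factor is proper, since $K$ is not a point, a segment or the unit square. Projecting the relation $AK\preceq\tK$ gives $aX\preceq\tX$ and $dY\preceq\tY$, where $|a|=|d|=1/r$. By Lemma~\ref{lem:gaps}, $r\in n^{\Q}$ if $X$ is proper, and $r\in m^{\Q}$ if $Y$ is proper. When both are proper and $\log n/\log m$ is irrational, we conclude that $r\in n^{\Q}\cap m^{\Q}=\{1\}$.
\end{proof}

\end{document}
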